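\documentclass[12pt]{amsart}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sfe}{{\mathbb S^n}}
\newcommand{\B}{\mathbb B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The sharp constant rank condition]{The sharp constant rank condition\\ for linear elliptic equations on the sphere\\ and the mixed Christoffel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

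\begin{abstract}
We characterize the linear elliptic equations $\tr\big(A(\nabla^2u+uI)\big)=f$ on $\sfe$ for which the constant rank theorem holds. We then prove that the same condition, together with the necessary moment condition, is enough to solve the mixed Christoffel problem for $C^{2,+}$ reference bodies and a continuous density. This weakens the structure condition of Colesanti, Focardi, Guan and Salani and removes their deformation hypotheses. The existence proof is variational and also covers mixed area measures of higher order. For general $A$ and every $n\ge3$, an example shows that the condition does not force global solutions to be convex.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about prescribing mixed area measures of convex bodies, that is, of compact convex subsets of $\R^{n+1}$ with interior points. Throughout, $n\ge2$, $\B$ is the unit ball, and $h_K$ is the support function of a compact convex set $K$. The mixed area measure $S(K_1,\dots,K_n;\cdot)$ is the measure on $\sfe$ which represents the mixed volume:
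\[
V(K_1,\dots,K_n,L)=\frac1{n+1}\int_\sfe h_L\,dS(K_1,\dots,K_n;\cdot).
\]
We write $K[k]$ for $k$ copies of $K$, and $S_k(K;\cdot)=S(K[k],\B[n-k];\cdot)$. Our reference for these notions is \cite{Schneider}.

\begin{problem}[The mixed Christoffel problem]
Given convex bodies $\Omega_1,\dots,\Omega_{n-1}$ and a function $f>0$ on $\sfe$, find a convex body $K$ such that
\begin{equation}\label{MC}
dS(K,\Omega_1,\dots,\Omega_{n-1};x)=f(x)\,dx .
\end{equation}
\end{problem}

Since mixed volumes are translation invariant, a solution can exist only if
\begin{equation}\label{moment}
\int_\sfe x\,f(x)\,dx=0 .
\end{equation}
When all the $\Omega_i$ are balls this is the Christoffel problem, solved by Firey \cite{Firey} and Berg \cite{Berg} in terms of integral inequalities. For the general question see \cite{HYZ}, and for bodies of revolution see \cite{BHO,MU}.

\subsection{The equation on the sphere}
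Put $W_u=\nabla^2u+uI$ for $u\in C^2(\sfe)$, and $\ip MN=\tr(MN)$ for symmetric matrices. A convex body is of class $C^{2,+}$ if its support function $u$ is $C^2$ and $W_u>0$. Let the $\Omega_i$ be of this class, put $W_i=W_{h_{\Omega_i}}$, and let $\mathscr D$ be the mixed discriminant. The mixed cofactor tensor $A>0$ is defined by $\ip AW=\mathscr D(W,W_1,\dots,W_{n-1})$. For smooth $K$, equation \eqref{MC} says that $u=h_K$ solves
\begin{equation}\label{eq}
\ip A{W_u}=f .
\end{equation}
We shall also study \eqref{eq} for an arbitrary positive definite symmetric tensor $A$ and $f>0$. A solution with $W_u>0$ is called \emph{geometric}.

\subsection{Earlier sufficient conditions}
For $A=I$, Guan and Ma \cite{GM} proved a constant rank theorem under the assumption that
\begin{equation}\label{GM}
\text{the $1$-homogeneous extension of $1/f$ is convex.}
\end{equation}
Combined with a deformation of $f$ (see \cite{STW,BIS}), it shows that \eqref{moment} and \eqref{GM} give a geometric solution.

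Colesanti, Focardi, Guan and Salani \cite[Theorem 1.1]{CFGS} treated variable $A=(a_{ij})$. Let $(a^{ij})=A^{-1}$, and let primes denote covariant derivatives in a unit direction. They proved that $W_u\ge0$ has constant rank if, for all orthonormal frames and directions, all $q\le n$ and all $l\le n-1$,
\begin{equation}\label{old}
1+\frac{(a_{qq}/f)''}{a_{qq}/f}+\frac12\Big(\frac{a'_{qq}}{a_{qq}}\Big)^2-\frac12\sum_{\alpha,\beta=1}^l\frac{a^{\alpha\beta}a'_{q\alpha}a'_{q\beta}}{a_{qq}}\ge0 .
\end{equation}
Their existence results for \eqref{MC} use the continuity method and need more. For $n\ge3$, \eqref{old} must hold for all the pairs $((1-t)I+tA,f)$, $0\le t\le1$. In particular \eqref{GM} is required, and it is required for $n=2$ as well \cite[Theorems 1.3--1.5]{CFGS}.

\subsection{The sharp condition}
We view $A(x)$ as a symmetric matrix of order $n+1$ with $A(x)x=0$, and set
\[
P(x)=|x|\,\frac Af\Big(\frac{x}{|x|}\Big),\qquad
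\Phi(Q,P)=\Big(\tr\big(Q^{1/2}PQ^{1/2}\big)^{1/2}\Big)^2\quad(P,Q\ge0).
\]

\begin{definition}
The pair $(A,f)$ satisfies \emph{condition} (C) in an open set $D\subset\sfe$ if the following holds. For every two-dimensional subspace $E\subset\R^{n+1}$ and every matrix $Q\ge0$ vanishing on $E$, the function
\[
x\mapsto\Phi(Q,P(x))
\]
is locally convex on $\{x\in E\setminus\{0\}: x/|x|\in D\}$.
\end{definition}

No derivatives of $A$ or $f$ are involved. For $A=I$, condition (C) is \eqref{GM}.

\begin{theorem}\label{T:rank}
Let $A$ and $f$ be positive and of class $C^{2,\gamma}$, $0<\gamma<1$, in an open set $D\subset\sfe$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(A,f)$ satisfies {\rm(C)} in $D$.
\item[(ii)] If $u$ is a $C^2$ solution of \eqref{eq} in a connected open subset of $D$ and $W_u\ge0$, then $W_u$ has constant rank.
\end{enumerate}
If {\rm(C)} fails, there is a solution in a small ball for which $W_u$ is positive definite except at one point, where its rank is $n-1$. If $D=\sfe$ and {\rm(C)} holds, every solution on $\sfe$ with $W_u\ge0$ is geometric.
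\end{theorem}

Here is the differential form of (C). Restrict $P$ to a great circle $E\cap\sfe$, parametrized by arc length, and regard it as a form on $E^\perp$. Put
\[
\Sigma=P^{-1/2}P'P^{-1/2},\qquad T=P^{-1/2}(P''+P)P^{-1/2}.
\]

\begin{proposition}\label{P:diff}
Let $A,f\in C^2$. Condition {\rm(C)} holds if and only if, at every point of $D$ and along every great circle through it,
\begin{equation}\label{diff}
\sum_i w_iT_{ii}\ \ge\ \sum_{i,j}\frac{w_iw_j}{w_i+w_j}\,(\Sigma_{ij}-s\delta_{ij})^2,\qquad s=\sum_iw_i\Sigma_{ii},
\end{equation}
for all orthonormal bases of $E^\perp$ and all $w_i>0$ with $\sum w_i=1$. For $n=2$ this means $T\ge0$. For $n=3$ it means
\begin{equation}\label{n3}
T\ge0\quad\text{and}\quad \tr T^{1/2}\ge|\Sigma^\circ|,
\end{equation}
where $|\Sigma^\circ|$ is the Hilbert--Schmidt norm of the trace-free part of $\Sigma$. In every dimension it is implied by
\begin{equation}\label{suff}
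T\ge\tfrac18(\osc\Sigma)^2I,
\end{equation}
where $\osc\Sigma$ is the difference between the extreme eigenvalues of $\Sigma$.
\end{proposition}

By Theorem \ref{T:rank}, any sufficient condition for the constant rank property implies (C). Example \ref{E:local} shows that (C) is strictly weaker than \eqref{old}. It also shows that matrix convexity of the coefficients, which suffices for $n=2$, does not suffice for $n=3$.

\subsection{Existence of geometric solutions}
For the mixed Christoffel problem, nothing has to be added to (C) except \eqref{moment}.

\begin{theorem}\label{T:MC}
Let $\Omega_1,\dots,\Omega_{n-1}$ be of class $C^{2,+}$, with mixed cofactor tensor $A$, and let $f>0$ be continuous. Assume that $(A,f)$ satisfies {\rm(C)} on $\sfe$. Then a convex body $K$ solving \eqref{MC} exists if and only if \eqref{moment} holds. If moreover $h_{\Omega_i}\in C^{4,\gamma}(\sfe)$ and $f\in C^{2,\gamma}(\sfe)$, then $h_K\in C^{4,\gamma}(\sfe)$ and $K$ is of class $C^{2,+}$.
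\end{theorem}

The solution is unique up to translation, by \cite[Theorem 8.1.3]{Schneider}. We stress that (C) is necessary for the constant rank property, and we do not claim it to be necessary for the solvability of \eqref{MC}. For general tensors we have the following two results.

\begin{theorem}\label{T:gen}
Let $A,f\in C^{2,\gamma}(\sfe)$ be positive and satisfy {\rm(C)}. Assume that either
\begin{enumerate}
\item[(a)] $\operatorname{div}A=0$ and \eqref{moment} holds, or
\item[(b)] $A$ and $f$ are invariant under a closed subgroup of $O(n+1)$ without nonzero fixed vectors (for instance, they are even).
\end{enumerate}
Then \eqref{eq} has a geometric solution, and every $C^2$ solution on $\sfe$ differs from it by a linear function.
\end{theorem}

\begin{theorem}\label{T:cex}
For every $n\ge3$ there are smooth positive $A$ and $f$ on $\sfe$ satisfying {\rm(C)}, and a smooth solution $u$ of \eqref{eq}, such that $W_u$ has a negative eigenvalue at every point. In addition, \eqref{old} holds for $((1-t)I+tA,f)$ for all $t\in[0,1]$.
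\end{theorem}

Thus \cite[Corollary 1.6]{CFGS}, which is stated for arbitrary $A$ without a compatibility condition, needs a further hypothesis. Its proof uses a solution for each $t$, and such a solution need not exist. This does not affect the application made there to \eqref{MC}, where (a) holds. For $n=2$ the same point arises in the proof of \cite[Corollary 1.5]{CFGS}. We have not been able to decide whether, for $n=2$, (C) alone forces every solution on the sphere to be geometric.

Our existence proof does not rely on linearity. Let $1\le k\le n-1$, and let $\Omega_1,\dots,\Omega_{n-k}$ be of class $C^{2,+}$. For $x\ne0$ and $H\ge0$ with $Hx=0$, put
\begin{equation}\label{G}
G(x,H)=|x|^k\,\mathscr D(H[k],W_1,\dots,W_{n-k})/f,
\end{equation}
where $W_i$ and $f$ are evaluated at $x/|x|$. Consider the condition
\begin{equation}\label{Ck}
G\big(x_1+x_2,(B_1+B_2)^{-1}\big)\le\max_{i=1,2}G(x_i,B_i^{-1})
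\end{equation}
for all linearly independent $x_1,x_2$ and all positive definite $B_1,B_2$ on $\{x_1,x_2\}^\perp$, the inverses being extended by zero. For $k=1$ this is (C), by Lemma \ref{L:curve} below.

\begin{theorem}\label{T:CM}
If $f>0$ is continuous and \eqref{moment} and \eqref{Ck} hold, there is a convex body $K$ such that $dS(K[k],\Omega_1,\dots,\Omega_{n-k};x)=f(x)\,dx$.
\end{theorem}

Suppose that the $\Omega_i$ are unit balls, and let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues. Since $B\mapsto\sigma_k(B^{-1})^{-1/k}$ is superadditive, \eqref{Ck} holds if the $1$-homogeneous extension of $f^{-1/k}$ is convex. This gives a variational proof of the existence of a convex body under the condition of \cite{GM,STW}.

\subsection{The problem in $\R^3$}
For $n=2$ the matrix $Q$ is a multiple of $\xi\otimes\xi$, where $\xi\perp E$, $|\xi|=1$. Moreover, $2A(\xi,\xi)$ is the radius of curvature of the projection of the reference body on $E$. So Theorem \ref{T:MC} takes the following form.

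\begin{corollary}
Let $\Omega\subset\R^3$ be of class $C^{2,+}$, and let $f>0$ be continuous and satisfy \eqref{moment}. For a plane $E$ through the origin, let $r_E$ be the radius of curvature of the projection of $\Omega$ on $E$, as a function of the normal. If $r_E/f$ is a support function in $E$ for every $E$, there is a convex body $K$ with $dS(K,\Omega;x)=f(x)\,dx$.
\end{corollary}

This is \cite[Theorem 1.4]{CFGS} with the hypothesis \eqref{GM} removed, and with the higher regularity of the data needed only for the regularity of $K$.

\medskip

Several ideas below come from earlier work. The quadratic form $\Gamma$ of Section \ref{S:cond} is a case of the one used by Bian and Guan \cite[Section 3]{BG1} (see also \cite{BG2}). They assume it to be nonnegative for all space directions, while we need only the null directions of the Hessian. The use of a concave test function to absorb third derivatives is also theirs. A necessary and sufficient condition for the related question of preservation of convexity by linear parabolic equations was given by Lions and Musiela \cite{LM}. For existence we maximize a mixed volume, as Minkowski did, and then have to show that the convexity constraint is inactive. To this end we combine the sweeping of measures used by Rochet and Chon\'e \cite{RC} with the computation of Alvarez, Lasry and Lions \cite{ALL} on harmonic means of Hessians.

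Section \ref{S:cond} analyses condition (C), and Section \ref{S:rank} proves Theorem \ref{T:rank}. The existence theorems are proved in Section \ref{S:exist}, and Theorem \ref{T:cex} in Section \ref{S:cex}.

\section{The structure condition}\label{S:cond}

\subsection{Equivalent forms}
For positive definite $P,Q,B$, the Cauchy--Schwarz inequality for the trace norm of $(Q^{1/2}B^{1/2})(B^{-1/2}P^{1/2})$ gives
\[
\Phi(Q,P)\le\ip QB\ip P{B^{-1}} .
\]
Equality holds when $BQB$ is a multiple of $P$, and $BQB=P$ is solved by
\[
B=Q^{-1/2}(Q^{1/2}PQ^{1/2})^{1/2}Q^{-1/2}.
\]
This is Alberti's formula \cite{Alberti} for the quantity $\Phi$, known as fidelity. It follows that
\begin{gather}
\Phi(Q,P)=\min\{\ip QB: B>0,\ \ip P{B^{-1}}\le1\},\label{min}\\
\ip P{B^{-1}}\le1\iff\Phi(Q,P)\le\ip QB\ \text{ for all }Q>0.\label{dual}
\end{gather}

\begin{lemma}\label{L:curve}
Let $P(t)$ be a continuous curve of positive definite matrices, defined on an open interval. The following are equivalent.
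\begin{enumerate}
\item[(i)] $\Phi(Q,P(t))$ is convex in $t$ for every $Q\ge0$.
\item[(ii)] The set $\{(t,B):B>0,\ \ip{P(t)}{B^{-1}}\le1\}$ is convex.
\end{enumerate}
If the curve is $C^2$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] For every $t$, every $N>0$ and every symmetric $Y$ with
\begin{equation}\label{constr}
\ip{P'}N+\ip PY=0,
\end{equation}
one has $\Gamma(N,Y):=\ip{P''}N+2\ip{P'}Y+2\tr(PYN^{-1}Y)\ge0$.
\end{enumerate}
These properties are preserved by a fixed congruence and by restriction to a fixed subspace.
\end{lemma}

\begin{proof}
(i) implies (ii) by \eqref{dual}. Conversely, (ii) implies (i) by \eqref{min} and continuity in $Q$. Clearly (ii) is invariant under congruence and (i) passes to subspaces.

Put $g(t,B)=\ip{P(t)}{B^{-1}}$. If $B=N^{-1}$, $\dot B=-BYB$ and \eqref{constr} holds, then
\[
g(t+\varepsilon,B+\varepsilon\dot B)=g(t,B)+\tfrac{\varepsilon^2}2\,\Gamma(N,Y)+o(\varepsilon^2).
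\]
Suppose that $\Gamma(N,Y)<0$. By homogeneity we may assume $g(t,B)=1$. For small $\varepsilon$ and some $\theta<1$, both points $(t\pm\varepsilon,\theta(B\pm\varepsilon\dot B))$ lie in the set in (ii), and their midpoint does not. So (ii) implies (iii).

Finally, fix $Q>0$ and let $B(t)$ be the minimizer in \eqref{min} given by the formula above. It is $C^2$, and it satisfies $g(t,B(t))=1$ and $B^{-1}PB^{-1}=cQ$ with $c(t)>0$. Put $N=B^{-1}$ and $Y=N'$. Differentiating $g=1$ once gives \eqref{constr}, and differentiating twice gives $c\ip Q{B''}=\Gamma(N,Y)$. Hence (iii) at a point implies $\frac{d^2}{dt^2}\Phi(Q,P(t))\ge0$ at that point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:diff}]
Let $x,e$ be an orthonormal basis of $E$, and consider the restriction of $P(x+te)$ to $E^\perp$ at $t=0$. By homogeneity, its first two derivatives are the tensors $P'$ and $P''+P$ computed along the great circle. After a congruence, the curve and its two derivatives equal $I,\Sigma,T$. By Lemma \ref{L:curve} and the last sentence of its proof, (C) is equivalent to (iii) at $t=0$ for all $x,e$.

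Take $N=\operatorname{diag}(w_i)$ with $\sum w_i=1$, and put $\kappa_{ij}=w_iw_j/(w_i+w_j)$. Then \eqref{constr} means $Y=-sN+Z$ with $\tr Z=0$, and
\[
\Gamma(N,Y)=\ip TN+2\ip{\Sigma-sI}Z+\sum_{i,j}Z_{ij}^2/\kappa_{ij}.
\]
The minimum over all symmetric $Z$ is attained at $Z_{ij}=-\kappa_{ij}(\Sigma_{ij}-s\delta_{ij})$, which has trace zero. This gives \eqref{diff}.

For $n=2$ the right side of \eqref{diff} is zero. For $n=3$ it equals $w_1w_2|\Sigma^\circ|^2$. If $t_1,t_2$ are the eigenvalues of $T$, the condition then becomes $t_1/w_2+t_2/w_1\ge|\Sigma^\circ|^2$ for all weights, which is \eqref{n3}.

In general $\kappa_{ij}\le(w_i+w_j)/4$, so the right side of \eqref{diff} is at most $\frac12\ip N{(\Sigma-sI)^2}$. This is half the variance of a probability measure on the spectrum of $\Sigma$, hence at most $\frac18(\osc\Sigma)^2$.
\end{proof}

\subsection{Flat coordinates}\label{SS:flat}
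Extend $u$ as a $1$-homogeneous function, so that \eqref{eq} reads $\ip P{D^2u}=1$. For $y\in\R^n$ put
\[
v(y)=u(y,1),\qquad J_y\zeta=(\zeta,-\zeta\cdot y),\qquad \hat P(y)=J_y^tP(y,1)J_y>0 .
\]
Then $D^2u(y,1)=J_y\,D^2v(y)\,J_y^t$. Hence $W_u$ and $D^2v$ have the same rank and sign, and \eqref{eq} becomes
\begin{equation}\label{flat}
\ip{\hat P}{D^2v}=1 .
\end{equation}
Along a line $y+te$, the restriction of $J$ to $e^\perp$ does not depend on $t$. It maps $e^\perp$ onto $E^\perp$, where $E$ is spanned by $(y,1)$ and $(e,0)$. So (C) says that \emph{on every segment $y+te$ in the domain, the restriction of $\hat P$ to $e^\perp$ has the properties of Lemma \ref{L:curve}}. This formulation is invariant under affine changes of $y$.

\subsection{Examples}

\begin{example}\label{E:local}
In \eqref{old} take $q\le l=n-1$ and the direction $e_n$. A principal block of $A^{-1}$ dominates the inverse of the corresponding block of $A$. Therefore \eqref{old} implies
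\begin{equation}\label{old2}
T(\xi,\xi)\ge\tfrac12\big(|\Sigma\xi|^2-\Sigma(\xi,\xi)^2\big)\quad\text{for all unit }\xi\in E^\perp .
\end{equation}
Let $n=3$, $X=e_2\otimes e_3+e_3\otimes e_2$, and
\[
\hat P(y)=(1+\tfrac12|y|^2)I+y_1X-\tfrac38y_1^2\,e_2\otimes e_2 .
\]
At $y=0$, in every direction, we have $|\Sigma^\circ|\le\sqrt2$, and the eigenvalues of $T$ are at least $\frac14$ and $1$ respectively. So \eqref{n3} holds strictly, and (C) holds near $0$. But \eqref{old2} fails in the direction $e_1$ with $\xi=e_2$.

On the other hand, $\hat P(y)=(1+\frac18|y|^2)I+y_1X$ is a convex matrix function which violates \eqref{n3} at $0$ in the direction $e_1$.
\end{example}

\begin{example}
Let all the $\Omega_i$ equal an ellipsoid with support function $h(x)=(x\cdot Mx)^{1/2}$, and let $f=\det W_h=c\,h^{-n-2}$. Then $P=\frac1nW_h^{-1}$ on $\sfe$, and its restriction to $E^\perp$ is that of $\frac1nh(x)M^{-1}$. Thus $\Sigma$ is scalar and $T>0$, so \eqref{suff} holds strictly. Theorem \ref{T:MC} therefore applies to all data which are close to these in $C^4\times C^2$ and satisfy \eqref{moment}.

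Let $a$ and $b$ be the largest and smallest semiaxes. If $b^2/a^2<(n+1)/(n+2)$, then \eqref{GM} fails at the maximum of $h$, and the existence theorems of \cite{CFGS} do not apply.
\end{example}

\section{Proof of the constant rank theorem}\label{S:rank}

In the first two subsections we work with \eqref{flat} and write $P$ for $\hat P$. By Schauder theory, solutions are of class $C^{4,\gamma}$.

\subsection{Sufficiency}
Assume (C), and let $W=D^2v\ge0$ have minimal rank $l<n$. By the equation, $l\ge1$. The set where the rank equals $l$ is closed, and we show that it is open. Near one of its points, choose a splitting $\R^n=\R^{n-l}\times\R^l$ such that
\[
W=\begin{pmatrix}U&Z\\Z^t&N\end{pmatrix},\qquad N>0 .
\]
The Schur complement $M=U-ZN^{-1}Z^t$ is $C^2$ and nonnegative, and $\operatorname{rank}W=l+\operatorname{rank}M$. We work in a small ball, with constants that are uniform in it, and put $\mathcal E=|M|+|\nabla M|$.

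\smallskip
\emph{Step 1. We claim that}
\begin{equation}\label{Mineq}
\sum_{i,j}P_{ij}\,\partial_{ij}M\le C\mathcal E\,I .
\end{equation}
Fix a point. A linear shear along $\R^l$, bounded and with bounded inverse, makes $Z=0$ at that point. It changes neither $M$, nor the operator $\sum P_{ij}\partial_{ij}$, nor the validity of (C). At the point we then have $U=M$, $\nabla U=\nabla M$ and
\[
\partial_{ij}M=\partial_{ij}U-\partial_iZ\,N^{-1}\partial_jZ^t-\partial_jZ\,N^{-1}\partial_iZ^t .
\]
In particular, a third derivative of $v$ with at least two indices in $\R^{n-l}$ is $O(\mathcal E)$.

Let $e\in\R^{n-l}$ be a unit vector, and denote $\partial_e$ by a prime. Put $Y=N'$, and let $P_*$ be the lower right block of $P$. The entries of $W$ and $W'$ outside the lower right block are $O(\mathcal E)$. The vector $\partial_iZ^te$ equals $Ye_i$ if $e_i\in\R^l$, and it is $O(\mathcal E)$ otherwise. Also $\sum P_{ij}\partial_{ij}U(e,e)=\ip P{W''}$. Differentiating $\ip PW=1$ once and twice, we obtain
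\begin{gather*}
\ip{P_*'}N+\ip{P_*}Y=O(\mathcal E),\\
\sum P_{ij}\,\partial_{ij}M(e,e)=-\ip{P_*''}N-2\ip{P_*'}Y-2\tr(P_*YN^{-1}Y)+O(\mathcal E).
\end{gather*}
For a suitable $c=O(\mathcal E)$, the matrix $Y-cN$ satisfies \eqref{constr} for the curve $P_*$. Since $\R^l\subset e^\perp$, Lemma \ref{L:curve} gives $\Gamma(N,Y-cN)\ge0$. Hence $\Gamma(N,Y)\ge-C\mathcal E$, and \eqref{Mineq} follows.

\smallskip
\emph{Step 2. The test function.} Let $|M|$ be the Hilbert--Schmidt norm, and put
\[
\phi=\tr M-\tfrac12|M|,\qquad\text{so that}\qquad\tfrac12|M|\le\phi\le\tr M .
\]
Where $M\neq0$, put $\Theta=M/|M|$ and write $\partial_iM=r_i\Theta+R_i$ with $\ip{R_i}\Theta=0$. Then
\[
\partial_i\phi=r_i(\tr\Theta-\tfrac12)+\tr R_i,\qquad\tr\Theta\ge1,
\]
and so $|\nabla M|\le C(|\nabla\phi|+|R|)$, where $|R|^2=\sum|R_i|^2$. Since $I-\frac12\Theta\ge0$, \eqref{Mineq} yields
\begin{align*}
\sum P_{ij}\partial_{ij}\phi&=\Big\langle I-\tfrac12\Theta,\sum P_{ij}\partial_{ij}M\Big\rangle-\frac{\sum P_{ij}\ip{R_i}{R_j}}{2|M|}\\
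&\le C(|M|+|\nabla\phi|+|R|)-c\,\frac{|R|^2}{|M|}\ \le\ C(\phi+|\nabla\phi|).
\end{align*}
If $\phi$ did not vanish identically, there would be a ball in $\{\phi>0\}$ with a zero $y_1$ of $\phi$ on its boundary. By Hopf's lemma, $\phi$ would grow at least linearly along the inner normal at $y_1$. But $\phi\le\tr M=O(|y-y_1|^2)$, because $\tr M$ is $C^2$, nonnegative and zero at $y_1$. Hence $M\equiv0$, and (i) implies (ii).

\subsection{Necessity}
Assume that (C) fails. Choose coordinates $y=(t,y')\in\R\times\R^{n-1}$ in which Lemma \ref{L:curve}(iii) fails at the origin for the curve $P_*(t,0)$, where $P_*$ is the block of $P$ in the variables $y'$. So there are $N>0$ and $Y$ satisfying \eqref{constr}, with $\ip{P_*(0)}N=1$ and
\[
\delta:=-\Gamma(N,Y)/\tr P(0)>0 .
\]
Consider the polynomial
\begin{multline*}
v_0=\tfrac12N(y',y')+\tfrac t2Y(y',y')+\tfrac{t^2}2\Big(Yy'\cdot N^{-1}Yy'+\tfrac\delta2|y'|^2\Big)+\tfrac\delta{24}t^4\\
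+a_3(y')+t\,b_3(y')+a_4(y'),
\end{multline*}
where $a_3,b_3,a_4$ are homogeneous of degrees $3,3,4$. Whatever these are, the Schur complement of the $y'$-block of $D^2v_0$ equals $\frac\delta2|y|^2+O(|y|^3)$. Moreover, $\rho=\ip P{D^2v_0}-1$ satisfies
\[
\rho(0)=0,\qquad\rho_t(0)=\ip{P_*'}N+\ip{P_*}Y=0,\qquad\rho_{tt}(0)=\Gamma(N,Y)+\delta\tr P(0)=0 .
\]
The operator $\ip{P_*(0)}{D^2_{y'}}$ maps the homogeneous polynomials in $y'$ of degree $m+2$ onto those of degree $m$. So we can choose $a_3$ to cancel the Taylor terms of $\rho$ which are linear in $y'$, then $b_3$ to cancel the terms $ty'_j$, and then $a_4$ to cancel the terms quadratic in $y'$. No choice disturbs the previous ones. Thus $\rho$ and its first two derivatives vanish at $0$.

On the closed unit ball of $\R^n$, let $\mathcal X\subset C^{4,\gamma}$ and $\mathcal Y\subset C^{2,\gamma}$ consist of the functions whose Taylor polynomial at $0$, of degree $4$ and $2$ respectively, is zero. The operators $L_r=\ip{P(r\,\cdot)}{D^2}$ map $\mathcal X$ to $\mathcal Y$, and they converge in norm to $L_0$ as $r\to0$.

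The operator $L_0$ is onto. Indeed, solve a Dirichlet problem and subtract from the solution its Taylor polynomial of degree $4$, which $L_0$ annihilates. Hence $L_r$ is onto for small $r$. Rescaling, we find $w$ near $0$ with $\ip P{D^2w}=-\rho$ and $D^2w=o(|y|^2)$.

Then $v=v_0+w$ solves \eqref{flat}, and its Schur complement is $\frac\delta2|y|^2+o(|y|^2)$. So $D^2v>0$ in a punctured ball, while $D^2v(0)$ has rank $n-1$.

\subsection{Full rank on the sphere}
Let $u$ solve \eqref{eq} on $\sfe$ with $W_u\ge0$. Then $u=h_K$, where $K$ is not a point because $f>0$. Since $u$ is differentiable, every support set of $K$ is a point, so $K$ does not lie in a hyperplane. After a translation, $u>0$. At a minimum point of $u$ we have $W_u\ge uI>0$, so the constant rank is $n$. This completes the proof of Theorem \ref{T:rank}. \qed

\section{Proof of the existence theorems}\label{S:exist}

\subsection{Preliminary facts}
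We treat two cases together. In each of them, a measure $\mu_K\ge0$ on $\sfe$ is attached to every compact convex set $K$.

In the \emph{mixed case}, $\mu_K=S(K[k],\Omega_1,\dots,\Omega_{n-k};\cdot)$ and $G$ is given by \eqref{G}.

In the \emph{linear case}, $k=1$, $\mu_K=\ip A{W_{h_K}}$ and $G(x,H)=\ip{P(x)}H$. Here $W_{h_K}$ is taken in the sense of distributions. It is a nonnegative matrix-valued measure with trace $nS_1(K;\cdot)$, and it depends weakly continuously on $K$. Condition (C) gives \eqref{Ck}, by \eqref{dual} and homogeneity.

In both cases $G$ is continuous, it is nondecreasing and $k$-homogeneous in $H$, and $G(tx,H/t)=G(x,H)$ for $t>0$. By Aleksandrov's theorem, $h_K$ has a second order Taylor expansion at almost every point, with Hessian $D^2h_K$. We need two standard facts.
\begin{enumerate}
\item[{I.}] The absolutely continuous part of $\mu_K$ has density $f(x)\,G(x,D^2h_K(x))$.
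\item[{II.}] $c\,S_k(K;\cdot)\le\mu_K\le C\,S_k(K;\cdot)\le C\,S_n(K+\B;\cdot)$, for some $c,C>0$.
\end{enumerate}
In the linear case, for I see \cite[Chapter 6]{EG}, and II follows from ellipticity. In the mixed case we use the fact that, for any convex body $L$, the absolutely continuous part of $S_n(L;\cdot)$ has density $\det W_{h_L}$, computed pointwise (see \cite{Hug}). Applying this to $L=tK+\sum t_i\Omega_i$ and comparing coefficients gives I. Fact II holds because each $\Omega_i$ has a small ball as a summand and is a summand of a large ball.

\subsection{Good directions}
Fix $K$ and write $h=h_K$. We call $x\ne0$ \emph{good} if there are a vector $X$ and a matrix $H\ge0$, with $Hx=0$ and $G(x,H)\le1$, such that
\begin{equation}\label{good}
h(x+z)\le h(x)+X\cdot z+\tfrac12H(z,z)+o(|z|^2)\quad\text{as }z\to0 .
\end{equation}
Then $X$ is the only subgradient of $h$ at $x$. Positive multiples of good vectors are good. A point where $h$ has a second order expansion is good if and only if $G(x,D^2h(x))\le1$.

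\begin{lemma}\label{L:sing}
The singular part of $\mu_K$ is concentrated on directions which are not good.
\end{lemma}

\begin{proof}
Let $x\in\sfe$ be good. By \eqref{good} and convexity, the subgradients of $h$ at points within distance $r$ of $x$ lie within $Cr$ of $X$, for small $r$. Hence the points of $\partial(K+\B)$ whose normal lies in the cap of radius $r$ about $x$ are contained in a ball of radius $Cr$. The area of a convex surface inside such a ball is at most $Cr^n$. By II, $\mu_K$ has finite upper density at $x$. But a singular measure is concentrated on the points where its density is infinite.
\end{proof}

The next lemma is the only place where \eqref{Ck} is used.

\begin{lemma}\label{L:cone}
Assume \eqref{Ck}. For $X\in K$, let $\mathcal N_X=\{x:h(x)=X\cdot x\}$. The good vectors in $\mathcal N_X$, together with $0$, form a convex cone.
\end{lemma}

\begin{proof}
It is enough to consider linearly independent good vectors $x_1,x_2\in\mathcal N_X$. Let $H_1,H_2$ be their matrices and let $E$ be their span. The vector in \eqref{good} is $X$ for both, and $x_1+x_2\in\mathcal N_X$. Define
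\[
H(z,z)=\min_{z_1+z_2=z}\big(H_1(z_1,z_1)+H_2(z_2,z_2)\big).
\]
This form vanishes on $E$, and a minimizer can be chosen linearly in $z$. From
\[
h(x_1+x_2+z)\le h(x_1+z_1)+h(x_2+z_2)
\]
we get \eqref{good} at $x_1+x_2$. It remains to prove $G(x_1+x_2,H)\le1$.

Let $\tilde H_i(z,z)=\min_{w\in E}H_i(z+w,z+w)$. These forms vanish on $E$ and satisfy $\tilde H_i\le H_i$, so $G(x_i,\tilde H_i)\le1$. Given $z=z_1+z_2$ and $w_1,w_2\in E$, write $w_1+w_2=\alpha_1x_1+\alpha_2x_2$. Then $z=\sum(z_i+w_i-\alpha_ix_i)$, and $H_ix_i=0$. Therefore
\[
H(z,z)\le\tilde H_1(z_1,z_1)+\tilde H_2(z_2,z_2).
\]
On $E^\perp$, put $B_i=(\tilde H_i+\varepsilon I)^{-1}$. Minimizing over the decompositions of $z$ gives $H\le(B_1+B_2)^{-1}$. By \eqref{Ck} and monotonicity, $G(x_1+x_2,H)\le\max_iG(x_i,B_i^{-1})$. Now let $\varepsilon\to0$.
\end{proof}

\subsection{The variational inequality}
We use a version for cones of Strassen's theorem \cite{Strassen}, and include its proof.

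\begin{lemma}\label{L:coupling}
Let $\nu_\pm\ge0$ be finite measures on $\sfe$ such that $\int h_L\,d\nu_-\le\int h_L\,d\nu_+$ for all compact convex $L$. Then there is a measure $\pi\ge0$ on $\sfe\times\sfe$, with second marginal at most $\nu_+$, such that
\begin{equation}\label{bary}
\int\xi(x)\cdot y\,d\pi(x,y)=\int\xi(x)\cdot x\,d\nu_-(x)\quad\text{for all }\xi\in C(\sfe,\R^{n+1}).
\end{equation}
\end{lemma}

\begin{proof}
The measures $\pi\ge0$ with second marginal at most $\nu_+$ form a weak$^*$ compact convex set. If none of them satisfies \eqref{bary}, the Hahn--Banach theorem gives $\xi$ with
\[
\sup_\pi\int\xi(x)\cdot y\,d\pi<\int\xi(x)\cdot x\,d\nu_- .
\]
Let $L$ be the convex hull of $\xi(\sfe)\cup\{0\}$. The right side is at most $\int h_L\,d\nu_-$. For each $y$ with $h_L(y)>0$, choose measurably a point $x(y)$ which nearly maximizes $\xi(x)\cdot y$. Pushing $\nu_+|_{\{h_L>0\}}$ forward by $y\mapsto(x(y),y)$ shows that the left side is at least $\int h_L\,d\nu_+$. This is a contradiction.
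\end{proof}

\begin{proposition}\label{P:VI}
Assume \eqref{Ck}. Let $K$ be a compact convex set, not a point, such that
\begin{equation}\label{VI}
\int h_L\,d\mu_K\le\int h_Lf\,dx\quad\text{for all compact convex $L$, with equality for }L=K.
\end{equation}
Then $d\mu_K=f\,dx$, and $K$ has interior points.
\end{proposition}

\begin{proof}
Let $\nu_+-\nu_-$ be the Jordan decomposition of $\nu=f\,dx-\mu_K$. Taking points for $L$ gives $\int x\,d\nu=0$. So we may translate $K$ to have $0$ in its relative interior. Then $h\ge0$, and $h>0$ almost everywhere.

By I, the measure $\nu_+$ is absolutely continuous and is concentrated on a Borel set $\mathcal Z$ of good directions. By I and Lemma \ref{L:sing}, $\nu_-$ is concentrated on directions which are not good.

Take $\pi$ from Lemma \ref{L:coupling}. Disintegrate it as $d\pi=d\pi_x(y)\,dm(x)$, with probability measures $\pi_x$, and put $b(x)=\int y\,d\pi_x(y)$. By \eqref{bary}, $\nu_-=|b|\,m$, and $b(x)=|b(x)|\,x$ for $m$-almost every $x$. Jensen's inequality and the equality in \eqref{VI} give
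\[
\int h\,d\nu_-=\int h(b(x))\,dm\le\int h(y)\,d\pi\le\int h\,d\nu_+=\int h\,d\nu_- .
\]
Hence, for $\nu_-$-almost every $x$,
\[
b(x)=|b(x)|\,x\neq0,\qquad h(b(x))=\int h\,d\pi_x,\qquad \pi_x(\mathcal Z)=1 .
\]
For such an $x$, choose $X\in K$ with $X\cdot x=h(x)$. The nonnegative function $h(y)-X\cdot y$ has zero integral with respect to $\pi_x$. So $\pi_x$ is concentrated on $\mathcal Z\cap\mathcal N_X$. In finite dimensions, the barycentre of a probability measure belongs to the convex hull of any set on which the measure is concentrated. By Lemma \ref{L:cone}, $b(x)$ is good, and therefore so is $x$.

It follows that $\nu_-=0$. Then $\int h\,d\nu_+=0$, and so $\nu_+=0$ as well.

By I we now have $G(x,D^2h(x))=1$ almost everywhere in $\R^{n+1}$. By monotonicity of $G$, the function $|x|^k\sigma_k(D^2h(x))$ lies almost everywhere between two positive constants. If $K$ were contained in $e^\perp$, then $D^2h$ would be constant on lines parallel to $e$, which is incompatible with these bounds.
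\end{proof}

\begin{lemma}\label{L:reg}
Let $k=1$, and let $A,f\in C^{2,\gamma}(\sfe)$ satisfy {\rm(C)}. If $d\mu_K=f\,dx$, then $h_K$ is a geometric solution of \eqref{eq} of class $C^{4,\gamma}$.
\end{lemma}

\begin{proof}
By II, the trace of the nonnegative measure $W_{h_K}$ has bounded density. So $h_K\in C^{1,1}$, and by I it solves \eqref{eq} almost everywhere. Then $h_K\in C^{4,\gamma}$ by \cite[Theorem 9.19]{GT}, and Theorem \ref{T:rank} applies.
\end{proof}

\subsection{Proof of Theorems \ref{T:MC} and \ref{T:CM}}
We maximize
\[
\mathcal V(K)=V(K[k+1],\Omega_1,\dots,\Omega_{n-k})
\]
over the compact convex sets with $\int h_Kf\,dx=1$. By \eqref{moment} the problem is translation invariant, so we may assume $0\in K$. Then $\int(X\cdot x)_+f\,dx\le1$ for all $X\in K$, so the competitors are uniformly bounded. By Blaschke's theorem there is a maximizer $K$, and $\mathcal V(K)>0$.

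For every compact convex $L$ and $t\ge0$, homogeneity gives
\[
\mathcal V(K+tL)\le\mathcal V(K)\Big(1+t\int h_Lf\,dx\Big)^{k+1}.
\]
Differentiating at $t=0$, we get $\int h_L\,d\mu_K\le\lambda\int h_Lf\,dx$, where $\lambda=(n+1)\mathcal V(K)$. Equality holds for $L=K$. Hence $\lambda^{-1/k}K$ satisfies \eqref{VI}, and Proposition \ref{P:VI} proves Theorem \ref{T:CM}. Theorem \ref{T:MC} follows from the case $k=1$ and Lemma \ref{L:reg}. \qed

\subsection{Proof of Theorem \ref{T:gen}}
Let $\mathcal K$ be the set of support functions $h$ with $\int x\,h\,dx=0$ and $\int hf\,dx=1$. In case (b) we keep only the invariant ones. The first condition puts the Steiner point at the origin, so $h\ge0$. As above, $\mathcal K$ is a nonempty compact convex subset of $C(\sfe)$.

The function $(h_K,g)\mapsto\int(g-h_K)\,d\mu_K$ on $\mathcal K\times\mathcal K$ is continuous, affine in $g$, and zero on the diagonal. By Ky Fan's inequality \cite{Fan}, there is $h_K\in\mathcal K$ for which it is nonpositive for all $g\in\mathcal K$. That is,
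\begin{equation}\label{VI2}
\int g\,d\mu_K\le\lambda\int gf\,dx\quad\text{for all }g\in\mathcal K,\qquad\lambda=\int h_K\,d\mu_K .
\end{equation}

This inequality extends to all support functions $g$. In case (a), the operator $u\mapsto\ip A{W_u}$ is symmetric and annihilates linear functions. So $\int x\,d\mu_K=0$, and we may add a linear function to $g$ without changing either side. In case (b), we may replace $g$ by its average over the group, whose Steiner point is a fixed vector and hence the origin.

Taking $g=1$ in \eqref{VI2} shows that $\lambda>0$, since $K$ is not a point. Proposition \ref{P:VI} and Lemma \ref{L:reg}, applied to $\lambda^{-1}K$, give a geometric solution $u_0$.

Let $u$ be another solution, and suppose that $W_{u-u_0}\not\equiv0$. Since $\ip A{W_{u-u_0}}=0$, this tensor has a negative eigenvalue somewhere. So for some $t>0$ the solution $u_0+t(u-u_0)$ has $W\ge0$ on $\sfe$ and is not geometric. This contradicts Theorem \ref{T:rank}. Hence $u-u_0$ is linear. \qed

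\section{Proof of Theorem \ref{T:cex}}\label{S:cex}

In this section $n\ge3$, and points of $\R^{n+1}$ are written $(x,z)$, with $x\in\R^n$ and $r=|x|$. Smooth $1$-homogeneous functions with everywhere indefinite Hessian are known to exist in $\R^4$ and not in $\R^3$; see \cite{HNY}. We need one which is also harmonic on a half-space.

\subsection{A saddle function}

\begin{lemma}\label{L:saddle}
There is a smooth $1$-homogeneous function $v$ on $\R^{n+1}\setminus\{0\}$ such that $D^2v$ has eigenvalues of both signs at every point, and $v$ is harmonic in a conical neighbourhood of $\{z\le0\}\setminus\{0\}$.
\end{lemma}

\begin{proof}
\emph{Step 1. The lower half-space.} Put $q(x)=r^2-nx_n^2$ and
\[
g(r,z)=c\int_0^\infty\frac{t^{n+1}\,dt}{(r^2+(z-t)^2)^{(n+3)/2}},
\]
with $c$ chosen so that $g(1,0)=1$. This is the Newtonian potential in $\R^{n+5}$ of a density on the positive $z$-axis. It is homogeneous of degree $-1$, and off that half-axis it solves
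\begin{equation}\label{gharm}
g_{rr}+\tfrac{n+3}r\,g_r+g_{zz}=0 .
\end{equation}
Since $q$ is a harmonic quadratic polynomial, $v_0=qg$ is harmonic there, and it is $1$-homogeneous.

For $z\le0$ we have $g_z>0$ and $g_r\le0$. As $n\ge3$, there is a unit vector $\xi_1\in\R^n$ orthogonal to $x$ and $e_n$. Using $q\le r^2$ and Euler's identity, we find
\[
(v_0)_{\xi_1\xi_1}=2g+q\,g_r/r\ge2g+rg_r=g-zg_z>0 .
\]
So $D^2v_0$ is nonzero and trace-free, hence indefinite, for $z\le0$.

\smallskip
\emph{Step 2. The extension.} Put $\tau=nx_n^2/r^2\in[0,n]$ and $\psi=g(1,\cdot)$. Then
\[
v_0(x,1)=(1-\tau)\varphi_0(r),\qquad\varphi_0(r)=r\psi(1/r).
\]
We have $\psi(0)=1$ and $\psi'(0)>0$, and \eqref{gharm} gives $\psi''(0)=n+1$. Hence $\varphi_0''=\psi''(1/r)/r^3$ is positive and decreasing for large $r$. Also $\varphi_0'\to1$ and $\varphi_0-r\to\psi'(0)$ as $r\to\infty$.

Choose a smooth $\varphi$ on $[0,\infty)$ with $\varphi(0)=\varphi'(0)=0$, such that $\varphi''$ is positive, nonincreasing, constant near $0$, equal to $\varphi_0''$ for large $r$, and of integral $1$. Since $\varphi\le r$, for large $r$ we have $\varphi_0=\varphi+\kappa$ with a constant $\kappa>0$. Since $\varphi$ is convex and $\varphi'$ is concave,
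\[
s:=r\varphi'/\varphi\in[1,2].
\]
For small $\varepsilon>0$, choose a smooth $\chi$ with $0\le\chi'\le4\varepsilon$, such that $\chi=\varepsilon r^2$ on $[0,1]$, $\chi''\le2\varepsilon$ on $[0,2]$, $\chi''\le0$ on $[2,\infty)$, and $\chi=1$ for large $r$. Then $\chi+r\chi'\le C\varepsilon\varphi$, with $C$ independent of $\varepsilon$. Define
\[
U(x)=(1-\tau)\varphi(r)+\kappa(n-\tau)\chi(r)-\kappa(n-1).
\]
For large $r$, $U$ equals $v_0(x,1)$. Near $0$ it is a quadratic polynomial with indefinite Hessian.

\smallskip
\emph{Step 3. $D^2U$ is indefinite for $x\ne0$.} Let $\xi_1$ be as above. If $\tau<n$, let $\xi_2$ be a unit vector orthogonal to $x$ in the plane spanned by $x$ and $e_n$. For a function $F=a(r)+\tau b(r)$,
\[
r^2F_{\xi_1\xi_1}=r(a'+\tau b')-2\tau b,\qquad r^2F_{\xi_2\xi_2}=r(a'+\tau b')+(2n-4\tau)b .
\]
Consequently
\[
r^2U_{\xi_1\xi_1}/\varphi=s+(2-s)\tau+O(\varepsilon)\ge1+O(\varepsilon).
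\]
If $\tau\le\frac32$, then
\[
r^2U_{\xi_2\xi_2}/\varphi=s-2n+(4-s)\tau+O(\varepsilon)\le6-2n-\tfrac s2+O(\varepsilon)\le-\tfrac12+O(\varepsilon).
\]
If $\tau\ge\frac32$, then
\[
U_{rr}=(1-\tau)\varphi''+\kappa(n-\tau)\chi''\le-\tfrac12\varphi''+2n\kappa\varepsilon\,\mathbf 1_{[0,2]}(r).
\]
For small $\varepsilon$, these inequalities give a positive and a negative direction at each point. The lemma follows on setting $v=zU(x/z)$ for $z>0$ and $v=v_0$ for $z\le0$.
\end{proof}

\subsection{The coefficients}
Choose $\delta>0$ such that $\tr W_v=0$ on $\sfe\cap\{z<2\delta\}$. Since $W_v$ is indefinite, near each point there is a smooth positive tensor orthogonal to it. A partition of unity gives a smooth $A_0>0$ on $\sfe$ with
\[
\ip{A_0}{W_v}=0,\qquad A_0=I\ \text{ on }\{z\le\delta\}.
\]
For $\Lambda>0$, take a smooth convex function $\eta$ on $[-1,1]$ which is affine on $[-1,0]$ and equals $e^{-\Lambda z}$ on $[\delta,1]$. Both $\eta$ and $\eta-z\eta'$ are nonincreasing, and so both are positive. Put $p=\eta(z)$ on $\sfe$ and $f=1/p$. Along any great circle,
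\[
p''+p=\eta-z\eta'+\eta''(z')^2>0 .
\]
On the cap $\{z\ge\delta\}$,
\[
\frac{p''+p}p=1+\Lambda z+\Big(\frac{p'}p\Big)^2\ge\Lambda\delta+\Big(\frac{p'}p\Big)^2 .
\]

Consider the pairs $((1-t)I+tA_0,f)$, $0\le t\le1$, and two quantities attached to them: the left side of \eqref{old}, and the least eigenvalue of $T-\frac18(\osc\Sigma)^2I$. Off the cap, both equal $(p''+p)/p>0$. On the cap, both are at least
\[
\frac{p''+p}p-C\Big(1+\frac{|p'|}p\Big),
\]
with $C$ depending only on $A_0$. Here we use that $p$ changes $\Sigma$ only by the scalar $p'/p$, which does not affect $\osc\Sigma$. Fix $\Lambda$ so large that this lower bound is positive.

By compactness, both quantities remain positive if $A_0$ is replaced by
\[
A=A_0+\varepsilon f\,\frac{W_v}{|W_v|^2}
\]
with $\varepsilon>0$ small. Thus $(A,f)$ satisfies (C) by Proposition \ref{P:diff}, and \eqref{old} holds along the whole path. Finally, $u=v/\varepsilon$ solves $\ip A{W_u}=f$, and $W_u$ is indefinite at every point. \qed

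\end{document}
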